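\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Adaptive Point Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The point placement problem asks how many distance queries are needed to locate $n$ distinct points on a line. A randomized algorithm needs only $(1+o(1))n$. We show that every deterministic algorithm needs at least $(9n-4)/8$, however many rounds it uses. For two rounds, we raise the known lower bound from $9n/8$ to $(5n-3)/4$. We also give a four-round algorithm with $41n/33+O(\sqrt n)$ queries, so four rounds are strictly stronger than two.
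\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Introduction}
Suppose that $n$ labeled points occupy distinct unknown positions on a line, and that we may query the distance between any two of them. The distances along a spanning tree fix the configuration except for one orientation bit per edge. The bits cannot be observed, so they have to be inferred from further distances. The \emph{point placement problem}, which arose in DNA mapping, asks for the least total number of queries.

The answer depends on how adaptive the algorithm is. In an \emph{$r$-round algorithm} the queries come in $r$ batches, each chosen after the previous batches have been answered. Let $q_r(n)$ be the least worst-case number of queries of a deterministic $r$-round algorithm that recovers the points up to translation and reflection. We write $q_\infty(n)$ when the number of rounds is unrestricted.

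For one round, Damaschke \cite{D03} placed the asymptotic number of queries per point between $4/3$ and $8/5$. It has recently been shown to be $3/2$ \cite{QC}. Damaschke \cite{D06} also showed that two rounds and $(1+o(1))n$ queries suffice with high probability if randomization is allowed, and that no deterministic two-round algorithm does as well. His lower bound on $q_2(n)/n$ was improved to $17/16$ by Chin, Leung, Sung and Yiu \cite{CLSY}, and then to $12/11$ and $9/8$ by Alam and Mukhopadhyay \cite{AM14,AM15}. The best algorithms known to us use asymptotically $9n/7$ queries in two rounds \cite{AM15} and $5n/4$ queries in three \cite{CLSY}.

These results leave two basic questions open. Can a deterministic algorithm reach $(1+o(1))n$ queries if it is given enough rounds? And do rounds beyond the second reduce the leading constant at all? We answer the first question in the negative and the second in the affirmative.

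\subsection*{Main results}
We assume throughout that $n\ge3$. Our first result extends the bound $9n/8$ from two rounds to any number of rounds.

\begin{theorem}[cf.~Theorem~\ref{thm:adaptive}]
We have $q_\infty(n)\ge(9n-4)/8$.
\end{theorem}

For two rounds, we remove more than three quarters of the gap between the constants $9/8$ and $9/7$.

\begin{theorem}[cf.~Theorem~\ref{thm:two}]\label{thm:two-intro}
We have $q_2(n)\ge(5n-3)/4$.
\end{theorem}

Both lower bounds come from an adversary who assigns length $1$ to the edges of a matching and unrelated lengths to the other edges of a spanning forest. The orientation bits of the matching can then be changed along cuts, and the algorithm has to obstruct every such cut. The main difficulty in Theorem~\ref{thm:two-intro} is that the adversary must commit to all the first-round lengths, in a graph that may have many cycles, before knowing which cut will be left unobstructed. We introduce \emph{flip systems} to keep enough cuts available.

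With two more rounds, the constant $5/4$ can be beaten.

\begin{theorem}[cf.~Theorem~\ref{thm:four}]
We have $q_4(n)\le41n/33+O(\sqrt n)$.
\end{theorem}

\begin{corollary}
We have $q_2(n)-q_4(n)\ge n/132-O(\sqrt n)$.
\end{corollary}

\begin{remark}
We do not determine the optimal constants. Together with \cite{AM15}, our results give, up to $o(1)$ terms,
\[
\frac98\le\frac{q_\infty(n)}n\le\frac{q_4(n)}n\le\frac{41}{33}<\frac54\le\frac{q_2(n)}n\le\frac97 .
\]
\end{remark}

Two ingredients come from earlier work. The ambiguity created by a cut of parallel edges of equal length (Lemma~\ref{lem:flip}) is a special case of the layer graphs of \cite{CLSY}; see also \cite{BT,G}. The device of keeping a stock of points measured from known positions, and choosing among them to avoid coincidences of lengths, is used in \cite{CLSY,AM15}. We prove everything that we need.

\subsection*{Structure of the paper}
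Section~\ref{sec:placements} describes the configurations used by our adversaries. Section~\ref{sec:adaptive} treats algorithms with arbitrarily many rounds. We construct flip systems in Section~\ref{sec:flip} and apply them to two-round algorithms in Section~\ref{sec:two}. The four-round algorithm appears in Section~\ref{sec:four}.

\section{Placements associated to oriented matchings}\label{sec:placements}

Let $V$ be a set of size $n$.

\begin{definition}
A \emph{placement} is an injective map $x\colon V\to\R$. Placements $x$ and $x'$ are \emph{congruent} if $x-x'$ or $x+x'$ is constant. A graph $G$ on $V$ \emph{determines} $x$ if every placement that gives the edges of $G$ the same lengths as $x$ is congruent to $x$.
\end{definition}

Let $G$ be the graph of pairs that a correct deterministic algorithm queries on the input $x$. Then $G$ determines $x$, because any placement with the same edge lengths produces the same run. We may assume that no pair is queried twice.

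\begin{definition}\label{def:xtheta}
Let $T$ be a tree on $V$, and let $M$ be a matching in $T$. Give each edge $e$ of $T$ outside $M$ a direction and a real number $\xi_e$, so that $1$ and these numbers are linearly independent over $\Q$. For an orientation $\theta$ of $M$, define $x_\theta\colon V\to\R$, up to translation, by
\[
x_\theta(v)-x_\theta(u)=
\begin{cases}
1&\text{if $uv\in M$ is directed from $u$ to $v$ by $\theta$,}\\
\xi_e&\text{if $e=uv\in T\setminus M$ is directed from $u$ to $v$.}
\end{cases}
\]
For a forest, we apply this definition to each component. When a forest is enlarged, a \emph{fresh} number is one outside the $\Q$-span of $1$ and the numbers already used.
\end{definition}

\begin{lemma}\label{lem:generic}
For $u\ne v$, the difference $x_\theta(v)-x_\theta(u)$ is rational only if $uv\in M$. In particular, $x_\theta$ is a placement. None of its points is the midpoint of two others.
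\end{lemma}

\begin{proof}
The difference is a signed sum along the path from $u$ to $v$ in $T$. It is rational only if the path lies in $M$, and then the path is a single edge.

Suppose that $(x_\theta(v)-x_\theta(u))+(x_\theta(w)-x_\theta(u))=0$ with $u,v,w$ distinct. The paths from $u$ to $v$ and from $u$ to $w$ traverse their common edges in the same direction, so no $\xi_e$ cancels. Hence both paths lie in $M$. This forces $v=w$, a contradiction.
\end{proof}

We will use two kinds of ambiguity.

\begin{lemma}\label{lem:degree}
If $G$ determines $x_\theta$, then every vertex of $G$ has degree at least $2$.
\end{lemma}

\begin{proof}
An isolated vertex can be moved to any free position. A vertex of degree $1$ can be reflected in its neighbor, and its new position is free by Lemma~\ref{lem:generic}. At least two points stay fixed, so the new placement is not congruent to $x_\theta$.
\end{proof}

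For $A\subseteq V$, the \emph{cut} of $A$ in a graph is the set of edges with exactly one endpoint in $A$.

\begin{lemma}\label{lem:flip}
Let $\emptyset\ne A\subsetneq V$. Suppose that every edge in the cut of $A$ in $G$ belongs to $M$ and is directed into $A$ by $\theta$. Then $G$ does not determine $x_\theta$.
\end{lemma}

\begin{proof}
Set $x'=x_\theta-2\cdot\mathbf 1_A$. The differences of $x'$ are odd integers on $M$ and irrational on all other pairs, so $x'$ is a placement. The signed length of an edge in the cut changes from $1$ to $-1$, and the other edges of $G$ are unaffected. The function $x_\theta-x'$ is not constant. Neither is $x_\theta+x'=2(x_\theta-\mathbf 1_A)$, since $x_\theta$ takes at least three values.
\end{proof}

\section{Algorithms with arbitrarily many rounds}\label{sec:adaptive}

\begin{theorem}\label{thm:adaptive}
Every correct deterministic algorithm makes at least $(9n-4)/8$ queries on some placement.
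\end{theorem}

\begin{proof}
We answer the queries one at a time. We maintain a forest $T$ of queried pairs, initially without edges, together with a matching $M$ and numbers $\xi_e$ as in Definition~\ref{def:xtheta}. We also maintain a black and white coloring of $V$ in which the edges of $M$ are exactly the edges of $T$ with differently colored endpoints. The orientation $\theta$ directs each edge of $M$ from black to white.

A query within a component of $T$ is answered according to $x_\theta$. A query $uv$ between two components is added to $T$. If both $u$ and $v$ are unmatched, we add $uv$ to $M$ and answer $1$. Otherwise we give it a direction and a fresh number $\xi$, and answer $|\xi|$. If the new edge violates the coloring rule, we first swap the colors in the component of $v$ and reverse all its edges. This reflects that component, so all earlier answers remain valid.

When the algorithm stops, $T$ is connected, since otherwise a component could be translated. The graph $G$ of all queries determines the final placement $x_\theta$. Let $k$ be the number of edges of $G$ outside $T$, and let $W$ be the set of their endpoints. Thus $|W|\le2k$.

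By Lemma~\ref{lem:degree}, every leaf of $T$ belongs to $W$. Next let $A$ be a component of $T-M$. The first query belongs to $M$, so $A\ne V$. The set $A$ is monochromatic, so its cut in $T$ is directed either into $A$ or into $V\setminus A$. By Lemma~\ref{lem:flip}, the set $A$ must meet $W$. Therefore
\[
|M|+1\le2k .
\]

Suppose that $T$ has $l$ unmatched leaves and $z$ other unmatched vertices. By construction, no edge of $T$ joins two unmatched vertices. Counting the edges of $T$ gives
\[
|M|+l+2z\le n-1=2|M|+l+z-1,
\]
so $z\le|M|-1$. It follows that
\[
n\le3|M|+l-1\le3(2k-1)+2k-1=8k-4 .
\]
The number of queries is $n-1+k\ge(9n-4)/8$.
\end{proof}

\section{Flip systems}\label{sec:flip}

In the preceding proof, the adversary ends up committed to a single orientation. Against a two-round algorithm, the orientation can be chosen after the second round is known, as long as the first-round lengths are preserved. This leads to the following notion, familiar from the theory of orientations of graphs \cite{P}.

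\begin{definition}
Let $M$ be a matching in a graph $H$. Two orientations of $M$ are \emph{equivalent} if, along every cycle of $H$, the number of forward edges of $M$ minus the number of backward edges of $M$ is the same for both.
\end{definition}

\begin{remark}\label{rem:reverse}
Suppose that the cut of a set $A$ lies in $M$, and that its edges all point into $A$ or all point out of $A$. Reversing them gives an equivalent orientation, because a cycle enters $A$ as often as it leaves.
\end{remark}

\begin{definition}
A \emph{flip system} on a connected graph $H$ consists of a partition of its vertices into \emph{parts} and an orientation $\theta$ of the set $M$ of edges that join different parts, such that:
\begin{itemize}
\item[(F1)] $M$ is a matching;
\item[(F2)] every matched vertex of degree $1$ forms a part by itself;
\item[(F3)] for every union $A$ of parts, some orientation equivalent to $\theta$ directs the whole cut of $A$ into $A$.
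\end{itemize}
Let $p$ be the number of parts, and set
\[
\beta=|E(H)|-|V(H)|+1,\qquad \lambda=\sum_{v\in V(H)}\max(2-\deg v,\,0).
\]
The \emph{surplus} of the flip system is
\[
\Phi=4\beta+2(p-1)+\lambda-|V(H)| .
\]
\end{definition}

Our goal in this section is to find a flip system of positive surplus on every connected graph.

\begin{example}\label{ex:path}
Let $H$ be a path with $k\ge1$ vertices, and let $M$ be a maximum matching. All orientations of $M$ are equivalent, so the components of $H-M$ are the parts of a flip system. Its surplus is $2\lfloor k/2\rfloor+2-k\ge1$.
\end{example}

\begin{lemma}\label{lem:join}
Let $H_1$ and $H_2$ be disjoint connected graphs with flip systems of surplus $\Phi_1$ and $\Phi_2$. Form $H$ by adding an edge $u_1u_2$ with $u_i\in V(H_i)$. Let $j$ be the number of indices $i$ such that $u_i$ has degree at most $1$ in $H_i$.
\begin{enumerate}
\item Merging the parts containing $u_1$ and $u_2$ gives a flip system on $H$ of surplus $\Phi_1+\Phi_2-j$.
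\item If $u_1$ and $u_2$ are unmatched, then keeping all the parts and orienting $u_1u_2$ arbitrarily gives a flip system on $H$ of surplus $\Phi_1+\Phi_2+2-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (F1) and (F2) are immediate. The new edge lies on no cycle. To obtain (F3), we can therefore reorient $H_1$, $H_2$ and, in case (2), the new edge independently. The quantities $\beta$ and $|V(H)|$ are additive, and $\lambda$ drops by $j$. The quantity $p-1$ is additive in case (1) and gains $1$ in case (2).
\end{proof}

We next deal with graphs that have no bridges.

\begin{lemma}\label{lem:matching}
Let $H$ be a connected multigraph, possibly with loops, that has no vertex of degree $1$. Then $H$ has a matching with at most $\beta+1$ unmatched vertices.
\end{lemma}

\begin{proof}
Take a depth-first search tree. Going down from the root, match each vertex that is still unmatched to one of its children, if it has any. Only childless vertices remain unmatched. A childless vertex other than the root lies on an edge outside the tree, and this edge is a loop or leads to an ancestor. Different childless vertices give different edges, and there are $\beta$ edges outside the tree.
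\end{proof}

\begin{lemma}\label{lem:parity}
Let $H$ be a connected graph with at least one edge and no bridge. There exist a matching $N$ and a nonempty set $S\subseteq V(H)$ such that every cycle of $H-S$ contains an even number of edges of $N$, and
\begin{equation}\label{eq:parity}
\bigl(|V(H)|-2|N|\bigr)+2|S|\le2\beta+1 .
\end{equation}
\end{lemma}

\begin{proof}
Recall that $\beta$ is the dimension of the cycle space of $H$ over $\mathbb F_2$. If two distinct cycles in a graph share a vertex, then their union has a vertex $v$ of degree at least $3$. The two cycles use different pairs of edges at $v$, so deleting $v$ lowers the dimension of the cycle space by at least $2$. Starting with $H$, delete such vertices as long as possible, and let $S_1$ be the set of deleted vertices. The cycles $C_1,\dots,C_c$ of $H-S_1$ are pairwise vertex-disjoint, and
\begin{equation}\label{eq:S1}
2|S_1|+c\le\beta .
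\end{equation}

Now return to $H$ and contract each $C_i$ to a single vertex. The resulting multigraph has no bridge, and its cycle space has dimension $\beta-c$. By Lemma~\ref{lem:matching}, it has a matching with at most $\beta-c+1$ unmatched vertices. We restore the cycles one at a time, updating the matching and building a set $S_2$ that is initially empty. Let $C$ be the cycle being restored. At most one of its vertices is currently matched.
\begin{itemize}
\item If $|C|$ is odd, use edges of $C$ to match all its vertices but one, omitting the matched vertex if there is one. Add a vertex of $C$ to $S_2$. The number of unmatched vertices is unchanged.
\item If $|C|$ is even and no vertex of $C$ is matched, add a perfect matching of $C$. Add a vertex of $C$ to $S_2$. The number of unmatched vertices drops by $1$.
\item If $|C|\equiv2\pmod4$ and $v\in C$ is matched, add $|C|/2-1$ disjoint edges of the path $C-v$. The number of unmatched vertices grows by $1$.
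\item If $|C|\equiv0\pmod4$ and $v\in C$ is matched, remove the matching edge at $v$ and add a perfect matching of $C$. The number of unmatched vertices grows by $1$.
\end{itemize}
In the last two cases $C$ receives an even number of matching edges, and later steps do not change the edges of $C$. Hence the final matching $N$ and the set $S=S_1\cup S_2$ have the required parity property.

Each step increases the number of unmatched vertices plus $2|S_2|$ by at most $2$. Thus
\[
\bigl(|V(H)|-2|N|\bigr)+2|S_2|\le\beta+c+1 .
\]
Together with \eqref{eq:S1}, this gives \eqref{eq:parity}.

Finally, suppose that $S_1=\emptyset$. Every edge of $H$ lies on a cycle and the cycles are disjoint, so $H$ is a single cycle. One of the first two cases then applies, and $S_2\ne\emptyset$.
\end{proof}

\begin{proposition}\label{prop:surplus}
Every connected graph $H$ has a flip system with $\Phi\ge1$.
\end{proposition}

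\begin{proof}
We use induction on the number of vertices. Paths, including the one-vertex path, are covered by Example~\ref{ex:path}.

Suppose that $H$ is not a path and has a bridge. If one edge at a vertex of degree $2$ is a bridge, then so is the other. Hence some bridge has an endpoint of degree at least $3$. Remove this bridge, apply the induction hypothesis to the two components, and use Lemma~\ref{lem:join}(1) with $j\le1$.

It remains to treat the case where $H$ has an edge but no bridge. Take $N$ and $S$ from Lemma~\ref{lem:parity}. Let $Z$ be the union of the components of $H-N$ that meet $S$. As parts we take $Z$ and the remaining components of $H-N$. Then $M\subseteq N$, which gives (F1). Condition (F2) is vacuous.

Every cycle of $H-Z$ contains an even number of edges of $N$. We can therefore color $H-Z$ black and white so that its edges with differently colored endpoints are exactly those in $N$. Each part other than $Z$ is monochromatic. Let $\theta$ direct the edges of $M$ out of the black vertices and into the white ones. This is consistent and orients all of $M$.

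To check (F3), first let $A$ be a union of parts other than $Z$, and let $B$ be the set of its black vertices. The cut of $B$ lies in $M$ and points out of $B$. Reverse it. The new orientation is equivalent to $\theta$ by Remark~\ref{rem:reverse}. In the cut of $A$, the edges at black vertices of $A$ have been reversed and those at white vertices of $A$ have not, so all of them point into $A$. If instead $A\supseteq Z$, apply this argument to the complement of $A$, and then reverse the cut.

The graph $H-N$ has at least $|V(H)|-|E(H)|+|N|=|N|+1-\beta$ components, and at most $|S|$ of them lie in $Z$. Hence $p-1\ge|N|+1-\beta-|S|$. By \eqref{eq:parity},
\[
\Phi\ge2\beta+2-\bigl(|V(H)|-2|N|+2|S|\bigr)\ge1 .\qedhere
\]
\end{proof}

\section{Algorithms with two rounds}\label{sec:two}

\begin{theorem}\label{thm:two}
Every correct deterministic two-round algorithm makes at least $(5n-3)/4$ queries on some placement.
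\end{theorem}

\begin{proof}
Let $H_0$ be the graph on $V$ formed by the first-round queries. Using Proposition~\ref{prop:surplus}, equip each of its components with a flip system of positive surplus. Extend the union of their matchings to a maximal forest of $H_0$, and choose the numbers $\xi_e$. Answer the first round according to $x_\theta$. The algorithm responds with its second-round queries. Let $G$ be the graph formed by the queries of both rounds.

\smallskip
\emph{Enlarging the flip systems.}
Start with $H=H_0$. Suppose that an edge of $G$ joins two components of $H$, and that either one of its endpoints has degree at least $2$ in $H$, or both endpoints are unmatched. Add this edge to $H$ and to the forest. In the first case use Lemma~\ref{lem:join}(1), and give the edge a direction and a fresh number. Otherwise use Lemma~\ref{lem:join}(2). The new component again has positive surplus. Repeat as long as possible.

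Let $H$, $M$ and $\theta$ now denote the final graph, matching and orientation, and let $R=E(G)\setminus E(H)$. Let $U$ be the set of matched vertices of degree $1$ in $H$. Since the process has stopped,
\begin{equation}\label{eq:stopped}
\text{every edge of $R$ between two components of $H$ meets $U$.}
\end{equation}
Extend the forest to a tree on $V$ by arbitrary pairs with fresh numbers, without changing $M$.

Let $\theta'$ be any orientation equivalent to $\theta$ in $H$. We claim that $x_{\theta'}$ produces the first-round answers that were given. An edge of $M$ has length $1$. The signed length of any other edge of $H_0$ is the sum along the path between its endpoints in the original forest. This path either is the edge itself or forms a cycle with it, so the edges of $M$ contribute the same amount for $\theta'$ as for $\theta$. This proves the claim. Consequently the algorithm queries $G$ on each $x_{\theta'}$, and $G$ determines each of these placements.

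\smallskip
\emph{Two bounds on $|R|$.}
Let $\kappa$ be the number of components of $H$. From now on $\beta$, $p$, $\lambda$ and $\Phi$ denote sums over these components. Thus
\[
|E(H)|=n-\kappa+\beta,\qquad \Phi=4\beta+2(p-\kappa)+\lambda-n .
\]
Suppose that no edge of $R$ leaves some union of parts $A$ with $\emptyset\ne A\ne V$. Applying (F3) in each component, we obtain an orientation $\theta'$ that directs the cut of $A$ in $G$ into $A$. This contradicts Lemma~\ref{lem:flip}. So the edges of $R$ connect all the parts, and
\begin{equation}\label{eq:first}
|R|\ge p-1 .
\end{equation}

Let $\kappa_1$ be the number of components $K$ of $H$ that are not contained in $U$. Form an auxiliary multigraph with edge set $R$, whose nodes are the $\kappa_1$ sets $V(K)\setminus U$ and the individual vertices of $U$. Each node is a union of parts by (F2), so this multigraph is connected. By \eqref{eq:stopped}, every edge between distinct nodes meets $U$. Hence
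\[
\sum_{u\in U}\deg_R u\ge|U|+\kappa_1-1 .
\]
Each vertex of $U$ contributes $1$ to $\lambda$. By Lemma~\ref{lem:degree}, every other vertex $v$ satisfies $\deg_R v\ge\max(2-\deg_H v,0)$. Summing the degrees, we get
\begin{equation}\label{eq:second}
2|R|\ge\lambda+\kappa_1-1 .
\end{equation}

\smallskip
\emph{The count.}
A component of $H$ contained in $U$ is a single edge of $M$, and its surplus is $2$. Therefore $\Phi\ge\kappa_1+2(\kappa-\kappa_1)=2\kappa-\kappa_1$. Using \eqref{eq:first} twice and \eqref{eq:second} once, we conclude that
\begin{align*}
4|E(G)|&=4(n-\kappa+\beta)+4|R|\\
&\ge4(n-\kappa+\beta)+2(p-1)+\lambda+\kappa_1-1\\
&=5n-3+(\Phi-2\kappa+\kappa_1)\ \ge\ 5n-3 .\qedhere
\end{align*}
\end{proof}

\section{Two rounds vs.\ four rounds}\label{sec:four}

We now show that four rounds suffice to go below the bound of Theorem~\ref{thm:two}. In this section we identify points with their positions. We will use two elementary facts. At most two points lie at a given distance from a given point, and a point is determined by its distances to two distinct known points.

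\begin{lemma}[cf.~\cite{CLSY}]\label{lem:path}
Let $a,b,c,d$ be distinct points with $|ab|\ne|cd|$. Then the positions of $a$ and $d$, together with the lengths $|ab|$, $|bc|$, $|cd|$, determine $b$ and $c$.
\end{lemma}

\begin{proof}
Two different solutions differ by reversing a nonempty set of the three edges, whose signed lengths must sum to zero. This cannot be a set of consecutive edges, since the points are distinct. It cannot be $\{ab,cd\}$, since those lengths differ.
\end{proof}

The algorithm uses $\lceil\sqrt n\,\rceil$ points as \emph{hubs}. In the first round, it queries the first two hubs against each other and every other hub against both of them. This fixes a coordinate system and locates all the hubs. Some further points serve as \emph{pendants}. In the first round each pendant is queried against one hub, with at most $2\sqrt n$ pendants per hub. We call the answer the \emph{length} of the pendant. Any given length belongs to $O(\sqrt n)$ pendants.

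\begin{lemma}\label{lem:pendant}
Suppose that a point $v$ is known to lie in a set $X$ of at most $64$ positions. For all but $O(\sqrt n)$ pendants $w$, the single query $vw$ locates both $v$ and $w$. The exceptional pendants can be identified before the query is made.
\end{lemma}

\begin{proof}
Let $w$ have hub $h$ and length $\ell$. It suffices that the $2|X|$ numbers $|t-h\pm\ell|$, for $t\in X$, be distinct. If two of them coincide, then there are $t,t'\in X$, possibly equal, with
\[
2h=t+t',\qquad 2\ell=|t-t'|,\qquad\text{or}\qquad 2\ell=|t+t'-2h| .
\]
The first equation excludes $O(1)$ hubs. The other two exclude $O(1)$ pendants at each hub.
\end{proof}

\begin{theorem}\label{thm:four}
There is a correct deterministic four-round algorithm that makes at most $41n/33+O(\sqrt n)$ queries.
\end{theorem}

\begin{proof}
Let $C$ be a large absolute constant, let $n$ be large, and set $g=\lfloor(n-C\sqrt n)/33\rfloor$. Besides the hubs, set aside $g$ groups of $24$ points. Make all remaining points pendants, spread evenly among the hubs. There are at least $9g+(C-2)\sqrt n$ pendants. Each group will use up nine of them. Every choice of a pendant below excludes $O(\sqrt n)$ candidates, with a constant independent of $C$, so a suitable unused pendant always exists.

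A group consists of a center $c$, nine leaves, and seven pairs $(u,v)$. All groups are treated in parallel.

\smallskip
\emph{Round 1.} Query $c$ against the nine leaves, and query the seven pairs. Let $a$ be a most frequent length among the pairs. Name the leaves $y_1,\dots,y_9$ and write $\ell_i=|cy_i|$, choosing $y_1$ so that $\ell_1=a$ if some leaf has this length.

\smallskip
\emph{Round 2.} Choose a pendant $w$, with hub $h$ and length $e$, such that neither $e$ nor $2e$ is a sum of at most four terms of the form $\pm\ell_i$, repetitions allowed. Query $f=|wy_1|$. The center now lies in the set
\[
X=\{h\pm e\pm f\pm\ell_1\}.
\]
Call a leaf $y_i$ with $i\ne1$ \emph{bad} if $2\ell_i$ is a difference of two elements of $X$. In that case
\[
\pm\ell_i=\varepsilon_0f+\varepsilon_1e+\varepsilon_2\ell_1
\quad\text{for some }\varepsilon_0\in\{0,1\}\text{ and }\varepsilon_1,\varepsilon_2\in\{0,\pm1\}.
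\]
If $\varepsilon_0=0$, then $\varepsilon_1=0$ by the choice of $e$, and so $\ell_i=\ell_1$. This accounts for at most one bad leaf. All equations with $\varepsilon_0=1$ have the same $\varepsilon_1$, since otherwise subtracting two of them would contradict the choice of $e$. They therefore involve at most three lengths, and account for at most six bad leaves. So one of the eight leaves is not bad. Renumber so that it is $y_2$. The position of $y_2$ will then determine $c$.

\smallskip
\emph{Round 3.} Assign the seven pairs bijectively to $y_3,\dots,y_9$, so that each leaf with $\ell_i\ne\ell_1$ receives a pair of length different from $\ell_i$. This is possible for the following reason. Such a leaf has $\ell_i\ne a$, so it rejects at most three pairs. Each pair is rejected by at most two leaves. By Hall's theorem, a bipartite graph with seven vertices on each side and minimum degree at least four has a perfect matching. For each $i\ge3$, query $y_iu_i$, where $(u_i,v_i)$ is the pair assigned to $y_i$.

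\smallskip
\emph{Round 4.} Each of the eight points $y_2,v_3,\dots,v_9$ now has at most $64$ possible positions. Query each of them against its own pendant, chosen by Lemma~\ref{lem:pendant}. Also query every pendant not used by any group against a second hub.

\smallskip
The last round locates $y_2,v_3,\dots,v_9$, their eight pendants, and all unused pendants. From $y_2$ we obtain $c$. Since $e\ne\ell_1$, Lemma~\ref{lem:path} applied to $h,w,y_1,c$ locates $w$ and $y_1$. Now let $i\ge3$. If $\ell_i\ne\ell_1$, the same lemma applied to $c,y_i,u_i,v_i$ locates $y_i$ and $u_i$. If $\ell_i=\ell_1$, then $y_i=2c-y_1$, and $u_i$ is determined by its distances to $y_i$ and $v_i$.

A group and its nine pendants comprise $33$ points. They account for $9+7+9$ queries in the first round, and for $1$, $7$ and $8$ queries in the other three, which makes $41$ in all. The hubs and the unused pendants account for $O(\sqrt n)$ more.
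\end{proof}

\begin{thebibliography}{9}

\bibitem{AM14}
M.~S. Alam and A.~Mukhopadhyay, \emph{More on generalized jewels and the point placement problem}, J. Graph Algorithms Appl. \textbf{18} (2014), 133--173.

\bibitem{AM15}
M.~S. Alam and A.~Mukhopadhyay, \emph{Three paths to point placement}, in: Algorithms and Discrete Applied Mathematics, Springer, 2015. See also arXiv:1210.3833.

\bibitem{BT}
I.~Benjamini and E.~Tzalik, \emph{Determining a points configuration from a subset of the pairwise distances}, arXiv:2208.13855.

\bibitem{CLSY}
F.~Y.~L. Chin, H.~C.~M. Leung, W.~K. Sung and S.~M. Yiu, \emph{The point placement problem on a line: improved bounds for pairwise distance queries}, in: Algorithms in Bioinformatics (WABI 2007), Springer, 2007.

\bibitem{D03}
P.~Damaschke, \emph{Point placement on the line by distance data}, Discrete Appl. Math. \textbf{127} (2003), 53--62.

\bibitem{D06}
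P.~Damaschke, \emph{Randomized vs.\ deterministic distance query strategies for point location on the line}, Discrete Appl. Math. \textbf{154} (2006), 478--484.

\bibitem{G}
D.~Garamv\"olgyi, \emph{Global rigidity of (quasi-)injective frameworks on the line}, Discrete Math. \textbf{345} (2022).

\bibitem{P}
O.~Pretzel, \emph{On reorienting graphs by pushing down maximal vertices}, Order \textbf{3} (1986), 135--153.

\bibitem{QC}
\emph{The query complexity of point placement on the line}, preprint, 2026, arXiv:2612.31112.

\end{thebibliography}

\end{document}
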